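\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{algorithm}{Algorithm}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\dist}{dist}

\title{$(\Delta+1)$ Vertex Coloring with Overlapping Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the communication complexity of $(\Delta+1)$ vertex coloring when two players hold arbitrary, possibly overlapping, sets of edges of an $n$-vertex graph of maximum degree $\Delta$. With randomness it is $\Theta(n)$, which answers a question of Flin and Mittal. In fact, $O(n)$ independent set queries suffice in expectation. Without randomness it is $\Theta(n\Delta)$ for $c\log n\le\Delta\le n/2$, where $c$ is a constant, even if almost $2\Delta$ colors are allowed. This lower bound extends to many players. It implies polynomial lower bounds for deterministic coloring in multi-pass streams with repeated edges and in distributed cluster graphs.
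\end{abstract}

\section{Introduction}

Every graph of maximum degree $\Delta$ can be colored greedily with $\Delta+1$ colors. Over the last decade it has become clear that one needs to know very little about the graph to find such a coloring. Randomized algorithms do so in one semi-streaming pass or in sublinear time~\cite{ACK19}. Deterministic algorithms cannot do so in one pass~\cite{ACS22}, but they can in a few~\cite{ACGS23}; see also~\cite{CCZ26}.

The two-party model of Yao~\cite{Yao79} measures this information directly. When the edges are \emph{partitioned} between Alice and Bob, Flin and Mittal~\cite{FM24} proved that the randomized complexity of $(\Delta+1)$-coloring is $\Theta(n)$. Chang, Mishra, Nguyen and Salim~\cite{CMNS25} obtained the same bound in $O(\log\log n\cdot\log\Delta)$ rounds. Deterministically, $O(n\log\Delta)$ bits are enough~\cite{ACGS23,FM24}.

All of these protocols depend on counting. The players add up how many colors from a given range each of them sees around a vertex, and search in a range where the total is small. This fails when both players may hold the same edge. Finding the last free color of a vertex then becomes a set intersection problem, which costs $\Omega(\Delta)$ bits~\cite{KS92}. Such duplication is common: data is replicated, streams repeat items, and contracting parts of a network creates parallel links~\cite{FHN24}.

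Flin and Mittal asked for the communication complexity of $(\Delta+1)$-coloring with overlapping edge sets. They placed the randomized complexity between $\Omega(n)$ and $O(n\log\Delta)$. For deterministic protocols we know of no earlier bounds better than $\Omega(n)$ and the trivial $O(n\Delta)$.

\subsection{Our Contributions}

We close both gaps, and the two answers lie at opposite ends. Our upper bound holds in a model much weaker than two-party communication. An \emph{independent set query} names a set of vertices and learns a single bit: whether the set contains an edge.

\begin{theorem}\label{thm:upper}
There is a zero-error randomized algorithm that, given $n$ and $\Delta$, finds a $(\Delta+1)$-coloring of any $n$-vertex graph of maximum degree at most $\Delta$ using $O(n)$ independent set queries in expectation.
\end{theorem}

A set is independent exactly when it is independent for every player, however the edges are distributed. Each query therefore costs one bit per player, plus the announcement of the answer.

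\begin{corollary}\label{cor:rand}
With public randomness, $k$ players holding arbitrary edge sets can all learn a $(\Delta+1)$-coloring of the union using $O(kn)$ bits of point-to-point communication in expectation.
\end{corollary}

Theorem~\ref{thm:upper} thus contains the main theorem of~\cite{FM24}. As functions of $n$ and $k$, both bounds are optimal, because in the hard instance of~\cite{FM24} each player without edges must receive $\Omega(n)$ bits.

Our second result shows that deterministic protocols cannot beat the trivial bound.

\begin{theorem}\label{thm:lower}
There is a constant $c$ such that the following holds for all $k\ge2$, $\eps\in(0,1)$ and $c\,k^4\eps^{-3}\log n\le\Delta\le n/k$. Suppose that $k$ players hold edge sets whose union has maximum degree at most $\Delta$. Any deterministic protocol in which one player outputs a proper coloring with at most $(1-\eps)k\Delta$ colors writes $\Omega(\eps^3n\Delta/k^4)$ bits on a shared blackboard in the worst case.
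\end{theorem}

There is no restriction on the number of rounds. The threshold $k\Delta$ is sharp, since $k\Delta+1$ colors can be reached deterministically with $O(kn\log^2(k\Delta))$ bits (Section~\ref{sec:consequences}). For two players we obtain the following.

\begin{corollary}\label{cor:two}
Fix $\eps>0$, and let $c_\eps\log n\le\Delta\le n/2$ for a large enough constant $c_\eps$. With overlapping edge sets, the deterministic two-party complexity of $r$-coloring is $\Theta(n\Delta)$ for $\Delta+1\le r\le(2-\eps)\Delta$, and is $O(n\log^2\Delta)$ for $r\ge2\Delta+1$.
\end{corollary}

In particular, for $\Delta=n/2$, removing randomness raises the cost of $(\Delta+1)$-coloring from $O(n)$ to $\Omega(n^2)$ bits. Theorem~\ref{thm:lower} also has consequences in two other models. In both statements, $c'$ is a large enough constant.

\begin{corollary}\label{cor:stream}
Let $k\ge2$ and $c'k^4\log n\le\Delta\le n/k$. If an edge may appear up to $k$ times in the stream, any deterministic $p$-pass algorithm for coloring with at most $3k\Delta/4$ colors needs $\Omega(n\Delta/(k^5p))$ bits of memory.
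\end{corollary}

Without repetitions, a deterministic semi-streaming algorithm finds a $(\Delta+1)$-coloring in $O(\log\Delta\log\log\Delta)$ passes~\cite{ACGS23}. Allowing a second copy of each edge raises this to $\Delta/\mathrm{polylog}\,n$ passes. The randomized one-pass algorithm of~\cite{ACK19} is unaffected by copies.

A \emph{cluster graph} arises from a network with $O(\log n)$-bit links by contracting disjoint connected sets of machines. Flin, Halld\'orsson and Nolin~\cite{FHN24} gave a randomized $O(\log^*n)$-round algorithm for $(\Delta+1)$-coloring cluster graphs whose clusters have constant diameter, when $\Delta=\Omega(\log^{21}n)$. No deterministic algorithm comes close.

\begin{corollary}\label{cor:cluster}
For $c'\log n\le\Delta\le n/2$, deterministic $(\Delta+1)$-coloring of $n$-vertex cluster graphs takes $\Omega(\Delta/\log n)$ rounds, even if each cluster consists of two adjacent machines.
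\end{corollary}

\subsection{Technical Overview}

\paragraph{The Randomized Upper Bound.}
Color the vertices in random order, as in~\cite{FM24}. A vertex whose turn comes when an $x$ fraction of the graph remains has about $x\Delta$ free colors or more. Trying random colors costs $1/x$ queries, which averages to $\log\Delta$. As observed in~\cite{FM24}, any polynomial improvement on $1/x$ would average to a constant. In our model such an improvement is impossible for a vertex considered in isolation, so vertices must share their work.

We choose about $n/\Delta$ vertices as \emph{scouts}. Each can afford $O(\Delta)$ queries to maintain a list of colors unused around it. If the neighborhood of $v$ is nearly a clique, it probably contains a scout whose list is a good guide for $v$. We cannot afford to identify this scout, since its name has $\log n$ bits. Instead we draw a batch of random colors and ask, with one query, whether \emph{some} scout next to $v$ lists one of them. Most useless batches are discarded this way. If the neighborhood of $v$ is far from a clique, then some of its neighbors receive equal colors, and $v$ has colors to spare. A single parameter, the sparsity of $v$, governs both effects, and one takes over exactly where the other stops.

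Spare colors from sparsity are a classical tool~\cite{MR02,EPS15}. Letting a leader or a common palette guide a near-clique is an idea from distributed coloring~\cite{HKNT22,FHN24}, and our choice of scouts resembles the random pivots of~\cite{ACN08}. What is new is to obtain this guidance with $O(1)$ one-bit queries per vertex, without learning the near-cliques.

\paragraph{The Deterministic Lower Bound.}
The non-deterministic complexity is $O(n)$~\cite{FM24}, with or without overlap. Bounding the size of rectangles therefore cannot work, and we use an adaptive adversary. Take two players, and split the vertices into blocks of size just under $2\Delta$. Each player holds about half of the pairs in each block. If the two halves nearly coincide, the input is legal. If they are complementary, every block is a clique with too many vertices to color.

The adversary keeps a large family of complementary inputs consistent with the transcript. When the protocol has learned too much about a vertex, the adversary \emph{closes} it, by making the players' edges at that vertex nearly coincide. Each such step is paid for by $\Omega(\Delta)$ bits of communication. After a short protocol, some block still has two open vertices of the same color. The adversary joins them by an edge and closes all remaining vertices.

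This follows the thickness method of Raz and McKenzie~\cite{RM99}. Keeping the players' inputs tied together is an idea of Loff and Mukhopadhyay~\cite{LM19}, and the use of random Hamming balls comes from Chattopadhyay, Kouck\'y, Loff and Mukhopadhyay~\cite{CKLM19}. Our choice of the vertices to close is similar to density restoration in~\cite{GPW17}. Those works concern gadgets on disjoint coordinates. Here each pair belongs to two vertices, and the degree bound must hold at \emph{every} vertex. We handle this in Lemma~\ref{lem:close}, by showing that the point of a thick family nearest to a random center is close to it at all vertices simultaneously.

\section{Preliminaries}

\paragraph{Notation.}
The input graph $G$ has vertex set $[n]$ and maximum degree at most $\Delta\ge1$, and we put $q=\Delta+1$. We write $N(v)$ for the neighborhood of $v$, $N[v]=N(v)\cup\{v\}$, and $d_v=|N(v)|$. In a partial coloring, a color is \emph{free} for an uncolored vertex $v$ if no neighbor of $v$ has it. Logarithms are in base two.

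\paragraph{Model.}
In the communication problem, player $j\in[k]$ holds a set $E_j$ of pairs of vertices, and all players know $n$ and $\Delta$. The input is \emph{legal} if the simple graph $E_1\cup\dots\cup E_k$ has maximum degree at most $\Delta$. (A disjoint star on $\Delta+1$ extra vertices makes the maximum degree exactly $\Delta$, if one prefers that promise.) A deterministic blackboard protocol is a binary tree. At each internal node, a specified player writes a bit that depends on its own input. The inputs reaching a node $\nu$ form a product set $X_1(\nu)\times\dots\times X_k(\nu)$.

Our algorithm only asks questions of the form ``does $N[v]$ meet $S$?'', where $S$ is already known to be independent. The answer is yes if $v\in S$. Otherwise it takes one independent set query, on $S\cup\{v\}$. To \emph{test} a color at $v$ is to ask this question for the set of vertices that currently have that color.

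\subsection{Concentration Inequalities}

We use Chebyshev's inequality, the Chernoff bound $\Pr[X<\E X/2]\le e^{-\E X/8}$ for binomial $X$, and the following two results; see~\cite[Theorems 3.1 and 6.2]{BLM13}.

\begin{proposition}[Efron--Stein]\label{prop:es}
Let $Z$ be a function of finitely many independent random variables, and let $Z^{(w)}$ be its value after the $w$-th variable is resampled. Then $\Var Z\le\sum_w\E[\max(Z-Z^{(w)},0)^2]$.
\end{proposition}

\begin{proposition}[Bounded Differences]\label{prop:bd}
Let $f$ be a function of $s$ independent random variables that changes by at most $1$ when one variable changes. For $t\ge0$, each of $\Pr[f\ge\E f+t]$ and $\Pr[f\le\E f-t]$ is at most $e^{-2t^2/s}$.
\end{proposition}

The next statement is a standard consequence. Here $\dist$ is Hamming distance.

\begin{proposition}\label{prop:near}
If $A\subseteq[k]^s$ has density $\mu>0$ and $w\in[k]^s$ is uniform, then $\Pr[\dist(w,A)\ge t]\le e^{-t^2/s}/\mu$ for all $t\ge0$.
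\end{proposition}
\begin{proof}
Let $a=\E\dist(w,A)$. Proposition~\ref{prop:bd} gives $\mu\le e^{-2a^2/s}$, so the claim is trivial if $t\le a$. Otherwise it also gives $\mu\Pr[\dist(w,A)\ge t]\le e^{-2(a^2+(t-a)^2)/s}\le e^{-t^2/s}$.
\end{proof}

\section{Randomized Upper Bound}

In this section we prove Theorem~\ref{thm:upper}. Let $m_v$ be the number of non-adjacent pairs in $N(v)$. Define the \emph{sparsity} of $v$ and the \emph{dissimilarity} of $u$ and $v$ by
\[
\zeta_v=(\Delta-d_v)+\frac{2m_v}{q},\qquad \delta(u,v)=q-|N[u]\cap N[v]|.
\]
Both $|N[u]\setminus N[v]|$ and $|N[v]\setminus N[u]|$ are at most $\delta(u,v)$. Also $\delta(u,v)=(\Delta-d_v)+|N[v]\setminus N[u]|$, and summing over $u\in N[v]$ gives
\begin{equation}\label{eq:avg}
\sum_{u\in N[v]}\delta(u,v)\le q(\Delta-d_v)+2m_v=q\zeta_v.
\end{equation}

\subsection{Choosing the Scouts}

\begin{algorithm}\label{alg:scouts}
Selecting the scouts. Let $T=\lceil\sqrt q\,\rceil$.
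\begin{enumerate}
\item For each $j\in[2T]$, sample $R_j$ by including every vertex independently with probability $1/q$. Scan $R_j$ in increasing order to build its greedy maximal independent set $I_j$.
\item A vertex $u$ is a \emph{scout} if both of the following hold:
\begin{itemize}
\item[(S1)] for some $j\le T$, we have $u\in I_j$ and $N[u]$ meets none of $I_1,\dots,I_{j-1}$;
\item[(S2)] $N[u]$ meets at least $T/30$ of the sets $I_{T+1},\dots,I_{2T}$.
\end{itemize}
\end{enumerate}
\end{algorithm}

Condition (S1) leaves about one scout in each near-clique. Condition (S2) prevents too many low-degree vertices from becoming scouts.

\begin{lemma}\label{lem:few}
Algorithm~\ref{alg:scouts} makes $O(n)$ queries in expectation. The scouts form an independent set, and each vertex is a scout with probability at most $30/q$.
\end{lemma}
\begin{proof}
The first step makes $\sum_j|R_j|$ queries. The second makes at most $2T$ queries for each vertex of $R_1\cup\dots\cup R_T$. The expected total is $O(nT^2/q)=O(n)$.

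Two adjacent vertices cannot satisfy (S1) with the same index, since $I_j$ is independent. They cannot do so with different indices either, since the one with the larger index would violate the condition.

Let $p_u>0$ be the probability that $N[u]$ meets $I_1$. The sets $I_j$ are independent and identically distributed. Hence (S1) holds with probability at most $\sum_{j\ge1}(1-p_u)^{j-1}/q=1/(qp_u)$. Condition (S2) is independent of (S1), and holds with probability at most $30p_u$ by Markov's inequality.
\end{proof}

\begin{lemma}\label{lem:good}
Let $\zeta_v\le q/2$ and $0<d\le q/2$. With probability at least $1-O(\zeta_v/d+1/T)$, there is a scout $u\in N[v]$ with $\delta(u,v)\le d$.
\end{lemma}
\begin{proof}
We have $|N[v]|\ge q-\zeta_v\ge q/2$, so each $R_j$ misses $N[v]$ with probability at most $\theta=e^{-1/2}$. Reveal $R_j\cap N[v]$ for all $j\le T$. Except with probability $\theta^T$, one of these sets is non-empty. Let $J$ be the first such index, and let $u$ be the smallest vertex of $R_J\cap N[v]$. For any $j$ and $w$ we have $\Pr[J=j,\,u=w]\le\theta^{j-1}/q$. Taking $J\cdot\delta(u,v)$ to be zero when $J$ does not exist, \eqref{eq:avg} gives
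\[
\E[J\cdot\delta(u,v)]\le\sum_{j\ge1}j\theta^{j-1}\zeta_v\le7\zeta_v.
\]
In particular, $\delta(u,v)>d$ with probability at most $7\zeta_v/d$.

Now reveal the rest of $R_1,\dots,R_J$. One of these sets meets $N[u]\setminus N[v]$ with probability at most $\E[J\cdot\delta(u,v)]/q\le7\zeta_v/q$. If none does, then $N[u]$ misses $R_1,\dots,R_{J-1}$, and $u$ is the smallest vertex of $R_J\cap N[u]$. So $u$ satisfies (S1).

Finally, if $\delta(u,v)\le d$ then $|N[u]|\ge q/2$. For $w\in N[u]$, consider the event that $w$ is the only vertex of $R_{T+1}$ in $N[u]\cup N[w]$. These events are disjoint, and each implies $w\in I_{T+1}$. Hence
\[
p_u\ge\frac q2\cdot\frac1q\Bigl(1-\frac1q\Bigr)^{2\Delta}\ge\frac1{2e^2}>\frac1{15}.
\]
By Chebyshev's inequality, (S2) fails with probability at most $4/(Tp_u)\le60/T$.
\end{proof}

\subsection{The Algorithm}

Let $\ell=\lceil\log q\rceil$. For $i\in[\ell]$, define a list size, a batch size and a number of repetitions by
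\[
s_i=\lceil8\cdot2^{-i/2}q\rceil,\qquad b_i=\lceil2^{i/4}\rceil,\qquad r_i=\lceil2^{7i/8}\rceil.
\]
To color $v$ by \emph{blind trials} means to test uniformly random colors of $[q]$ until a free one is found. If $v$ has $f$ free colors, this takes $q/f\le q$ queries in expectation.

\begin{algorithm}\label{alg:main}
$(\Delta+1)$-coloring with $O(n)$ queries.
\begin{enumerate}
\item Run Algorithm~\ref{alg:scouts}, and give each scout $u$ the list $L_u=[q]$. Each vertex $v$, scouts included, independently draws a \emph{phase} $\phi(v)\ge1$ with $\Pr[\phi(v)=i]=2^{-i}$.
\item\label{step:first} One after another, each vertex $v$ with $\phi(v)=1$ draws a uniform color $\tau(v)\in[q]$, tests it, and takes it if it is free.
\item For $i=1,\dots,\ell$:
\begin{enumerate}
\item\label{step:refresh} For each scout $u$, test every color of $L_u$ at $u$, and delete those used in $N[u]$. If more than $s_i$ colors remain, \emph{truncate} $L_u$ to any $s_i$ of them.
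\item\label{step:turn} One after another, each uncolored vertex $v$ with $\phi(v)=i$ takes its \emph{turn}:
\begin{itemize}
\item \emph{Guided trials.} Repeat the following up to $r_i$ times. Draw $b_i$ independent uniform colors, and let $S$ be the set of scouts whose lists contain at least one of them. Ask whether $N[v]$ meets $S$. If it does, test all $b_i$ colors at $v$. If one is free, give it to $v$ and end the turn.
\item If $v$ is still uncolored, color it by blind trials.
\end{itemize}
\end{enumerate}
\item\label{step:last} Color the vertices with $\phi(v)>\ell$ by blind trials.
\end{enumerate}
\end{algorithm}

A vertex only ever takes a free color, so the output is proper. The set $S$ is independent by Lemma~\ref{lem:few}, so all queries have the permitted form.

\begin{lemma}\label{lem:overhead}
Apart from the blind trials in Step~\ref{step:turn}, Algorithm~\ref{alg:main} makes $O(n)$ queries in expectation.
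\end{lemma}
\begin{proof}
Step~\ref{step:first} makes at most $n$ queries. In Step~\ref{step:refresh}, each scout costs at most $q+\sum_{i\le\ell}s_i=O(q)$ over all phases, and there are at most $30n/q$ scouts in expectation. In Step~\ref{step:last}, each vertex costs at most $2^{-\ell}q\le1$ in expectation.

It remains to count the guided trials. Let $\sigma_v$ be the number of scouts in $N[v]$. It is independent of $\phi(v)$, and $\E\sigma_v\le30$. In phase $i$ all lists have size at most $s_i$, so a batch gets a positive answer with probability at most $b_i\sigma_vs_i/q$. Since $b_i^2s_i/q=O(1)$, the guided trials of $v$ cost at most
\[
\sum_{i=1}^{\ell}2^{-i}r_i\bigl(1+b_i^2\,\E[\sigma_v]\,s_i/q\bigr)=\sum_{i=1}^\ell O(2^{-i/8})=O(1).\qedhere
\]
\end{proof}

\subsection{Two Reasons to Succeed}

Fix a vertex $v$ and a phase $i\in[\ell]$, and write $x=2^{-i}$. Throughout this subsection we condition on $\phi(v)=i$. This affects neither the scouts nor the phases of the other vertices. Define
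\[
K=q-|\{w\in N(v):\phi(w)\le i\}|,\qquad Y_j=|\{w\in N(v):\phi(w)\ge j\}|.
\]
On its turn, $v$ has at least $K$ free colors. Let $\mathcal A$ be the event that $K\ge xq/2$, and let $\mathcal B$ be the event that $Y_j\le s_j/2$ for all $j\le i$.

The variable $K$ stochastically dominates a binomial with parameters $q$ and $x$. The variable $Y_j$ has mean and variance at most $2^{1-j}q$, and $s_j/2$ exceeds its mean by at least $2\cdot2^{-j/2}q$. The Chernoff and Chebyshev bounds give
\begin{equation}\label{eq:AB}
\Pr[\neg\mathcal A]\le e^{-xq/8},\qquad\Pr[\neg\mathcal B]\le\frac{\ell}{2q}.
\end{equation}

We first show that guided trials usually succeed while $xq$ is large compared to the sparsity.

\begin{lemma}\label{lem:guided}
If $xq\ge\zeta_v$, then the probability that $\mathcal A$ holds and $v$ resorts to blind trials is
\[
O\Bigl(\frac{\zeta_v}{xq}+\frac1T+\frac\ell q+\exp(-2^{i/8}/4)\Bigr).
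\]
\end{lemma}
\begin{proof}
Note that $\zeta_v\le xq\le q/2$. By Lemma~\ref{lem:good} and~\eqref{eq:AB}, at the price of the first three terms we may assume that $\mathcal A$ and $\mathcal B$ hold, and that some scout $u\in N[v]$ has $\delta(u,v)\le xq/8$. We claim that on the turn of $v$, at least $xq/4$ colors of $L_u$ are free for $v$.

If $L_u$ has never been truncated, it contains every color not used in $N[u]$. So it contains at least $K-\delta(u,v)\ge xq/4$ of the free colors of $v$.

Otherwise, let $j\le i$ be the last phase in which $L_u$ was truncated. At that moment it had $s_j$ colors, none of them used in $N[u]$. Each of these is still in $L_u$ and free for $v$, unless it is now used by some $w\in N[u]\cup N[v]$. At most $2\delta(u,v)$ vertices lie in exactly one of $N[u]$ and $N[v]$. If $w$ lies in both, it was colored after the truncation, so it is counted by $Y_j$. The number of remaining colors is thus at least
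\[
s_j-Y_j-2\delta(u,v)\ge s_j/2-xq/4\ge xq/4.
\]

This proves the claim. Any batch containing one of these colors gets a positive answer and ends the turn. Hence all guided trials fail with probability at most $(1-x/4)^{b_ir_i}\le\exp(-2^{i/8}/4)$.
\end{proof}

For later phases we rely on spare colors. Statements of the following kind are well known~\cite{MR02,EPS15}. We only need a weak tail bound, which has a short proof.

\begin{lemma}\label{lem:slack}
If $i\ge2$ and $\zeta_v>0$, then with probability at least $1-O(1/\zeta_v)$, the vertex $v$ has at least $\zeta_v/144$ free colors on its turn.
\end{lemma}
\begin{proof}
Put $\tau(w)=\bot$ when $\phi(w)>1$. The variables $\tau(w)$ are independent, $\tau(v)=\bot$, and each of the others equals any given color with probability $1/(2q)$. Call a color $c$ \emph{doubled} if there are distinct non-adjacent $a,b\in N(v)$ with $\tau(a)=\tau(b)=c$, such that no $w\in N(a)\cup N(b)$ has $\tau(w)=c$. Both of these \emph{witnesses} take $c$ in Step~\ref{step:first}. If $Z$ colors are doubled, $v$ has more than $\Delta-d_v+Z$ free colors on its turn. We are done if $\Delta-d_v\ge\zeta_v/2$, so assume $m_v/q\ge\zeta_v/4$.

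For a color $c$ and a non-adjacent pair $a,b\in N(v)$, consider the event that $a$ and $b$ are exactly the vertices of $N(v)\cup N(a)\cup N(b)$ that draw $c$. For a fixed $c$, these events are disjoint. Therefore
\[
\E Z\ge q\cdot\frac{m_v}{(2q)^2}\Bigl(1-\frac1{2q}\Bigr)^{3\Delta}\ge\frac{m_v}{18q}\ge\frac{\zeta_v}{72}.
\]

To bound the variance, fix $\tau$ and a pair of witnesses for each doubled color, and resample $\tau(w)$. Only two colors can stop being doubled. One is the old color of $w$, if $w$ is a witness; this applies to $2Z$ vertices. The other is the new color of $w$, if it is doubled and $w$ is adjacent to one of its witnesses. Summed over $w$, the probability of this is at most $Z\cdot2\Delta/(2q)\le Z$. As $(\alpha+\beta)^2\le2\alpha+2\beta$ for $\alpha,\beta\in\{0,1\}$, Proposition~\ref{prop:es} gives $\Var Z\le6\E Z$. By Chebyshev's inequality, $Z\ge\E Z/2$ except with probability $24/\E Z$.
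\end{proof}

\subsection{Adding Up the Costs}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Lemma~\ref{lem:overhead}, it suffices to show that each vertex $v$ makes $O(1)$ blind trials in Step~\ref{step:turn} in expectation. We sum over $i\in[\ell]$, where phase $i$ has probability $x=2^{-i}$.

When $\mathcal A$ fails, the expected number of blind trials is at most $q$. By~\eqref{eq:AB}, these outcomes contribute at most $\sum_i xq\,e^{-xq/8}$. This is $O(1)$, since the values $xq$ form a geometric sequence with ratio $1/2$.

When $\mathcal A$ holds, the expected number of blind trials is at most $2/x$. Phase $1$ therefore contributes at most $2$. We split the other phases into two groups.

\emph{Phases with $xq\ge\zeta_v$.} Each contributes at most twice the probability in Lemma~\ref{lem:guided}. The terms $\zeta_v/(xq)$ form a geometric sequence bounded by $1$. The terms $1/T+\ell/q$ add up to $O(\ell/\sqrt q+\ell^2/q)=O(1)$. The terms $\exp(-2^{i/8}/4)$ form a convergent series.

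\emph{Phases with $xq<\zeta_v$.} By Lemma~\ref{lem:slack}, each contributes at most
\[
x\Bigl(\frac{144q}{\zeta_v}+O\Bigl(\frac1{\zeta_v}\Bigr)\cdot\frac2x\Bigr)=O\Bigl(\frac{xq}{\zeta_v}+\frac1{\zeta_v}\Bigr).
\]
The terms $xq/\zeta_v$ again form a geometric sequence bounded by $1$. Since $xq>1/2$ for all $i\le\ell$, such phases exist only if $\zeta_v>1/2$, and there are at most $\log(4\zeta_v)$ of them. So the terms $1/\zeta_v$ also add up to $O(1)$.
\end{proof}

\section{Deterministic Lower Bound}

In this section we prove Theorem~\ref{thm:lower}. Fix a correct protocol that writes at most $C$ bits on legal inputs. Extend the players' behavior arbitrarily to all edge sets, and cut the protocol tree at depth $C$. Then let the output player write down its coloring. We obtain a tree of depth at most $C'=C+n\lceil\log n\rceil$. Each leaf is labeled by a coloring with at most $(1-\eps)k\Delta$ colors, which is proper for every legal input reaching that leaf.

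We use the parameters
\[
M=\lfloor(1-\eps/2)k\Delta\rfloor+1,\qquad h=\frac{\eps\Delta}4,\qquad t=\frac{\eps\Delta}{4(k+1)},\qquad D=\frac{\eps^2\Delta}{108k^3}.
\]
They satisfy $h\le M\le k\Delta\le n$. For a large enough constant $c$ in the theorem, they also satisfy
\begin{equation}\label{eq:params}
\frac{M-1}k+(k+1)t+h\le\Delta,\qquad M-h>(1-\eps)k\Delta,\qquad\frac{t^2}M\ge3D,\qquad2^D\ge8n^2.
\end{equation}
Fix $m=\lfloor n/M\rfloor\ge n/(2k\Delta)$ disjoint \emph{blocks} of $M$ vertices each, and let $V$ be their union. All edges will lie inside blocks.

\subsection{Families and Positions}

For $U\subseteq V$, let $P(U)$ be the set of pairs of vertices of $U$ that lie in a common block. A string $z\in[k]^{P(U)}$ assigns each such pair to one player. A \emph{family} on $U$ is a non-empty set $F\subseteq[k]^{P(U)}$, and its \emph{deficiency} is
\[
\df(F)=\log\bigl(k^{|P(U)|}/|F|\bigr)\ge0.
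\]
For $W\subseteq U$, let $F_{-W}$ be the family on $U\setminus W$ consisting of the restrictions of the members of $F$. Restriction does not increase the deficiency.

The \emph{star} $S_v$ of $v\in U$ is the set of pairs in $P(U)$ that contain $v$. A \emph{$v$-fiber} of $F$ is an equivalence class of members of $F$ that agree outside $S_v$. Its \emph{density} is its size divided by $k^{|S_v|}$. There are $|F_{-v}|$ such fibers, and their average density is $2^{\df(F_{-v})-\df(F)}$. We say that $F$ is
\begin{itemize}
\item \emph{$\lambda$-rich} if $\df(F)-\df(F_{-v})\le\lambda$ for every $v\in U$;
\item \emph{thick} if, for every $v\in U$, every $v$-fiber has density at least $2^{-2D}$.
\end{itemize}
A subfamily containing at least a $1/a$ fraction of a $\lambda$-rich family is $(\lambda+\log a)$-rich, because passing to a subfamily cannot decrease $\df(F_{-v})$. The next lemma is the pruning argument of~\cite{RM99}.

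\begin{lemma}\label{lem:prune}
A $(D+1+\log k)$-rich family $F$ has a thick subfamily of size at least $|F|/2$.
\end{lemma}
\begin{proof}
While the current family has a fiber of density less than $2^{-2D}$, delete that fiber. For each $v$, at most $|F_{-v}|$ of the deleted fibers are $v$-fibers. By richness, they contain at most $2^{-2D}k^{|S_v|}|F_{-v}|\le2k\,2^{-D}|F|$ strings in total. Summing over $v$, we delete at most $2nk\,2^{-D}|F|\le|F|/2$ strings.
\end{proof}

A \emph{position} of the adversary consists of a node $\nu$ of the protocol tree, a set $U\subseteq V$ of \emph{open} vertices, a family $F$ on $U$, and an edge set $E_j(z)\subseteq P(V)$ for each $j\in[k]$ and $z\in F$. We require:
\begin{itemize}
\item[(P1)] $E_j(z)\in X_j(\nu)$ and $E_j(z)\cap P(U)=\{e:z_e=j\}$, for all $j$ and $z$.
\item[(P2)] For all $z_1,\dots,z_k\in F$, every vertex of $V\setminus U$ has degree at most $\Delta$ in $E_1(z_1)\cup\dots\cup E_k(z_k)$.
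\item[(P3)] Every block that meets $U$ has fewer than $h$ vertices outside $U$.
\end{itemize}
Replacing $F$ by a non-empty subfamily preserves these properties.

\subsection{Closing Many Vertices at Once}

The main lemma of this section enforces the degree bound on an arbitrary set of open vertices. It loses only a factor of two, whatever the size of the set.

\begin{lemma}\label{lem:close}
Consider a position $(\nu,U,F,E)$ with $F$ thick, and let $W\subseteq U$ be such that $U\setminus W$ satisfies (P3). There is a position $(\nu,U\setminus W,F',E')$ with $F'\subseteq F_{-W}$ and $|F'|\ge|F_{-W}|/2$, in which each $E'_j(y)$ equals $E_j(z)$ for some $z\in F$.
\end{lemma}
\begin{proof}
Let $Q=\bigcup_{v\in W}S_v=P(U)\setminus P(U\setminus W)$. Draw $w\in[k]^Q$ uniformly, and let $A=\{e\in Q:w_e=k\}$. For $j\in[k]$, obtain $w^j\in[k]^Q$ by adding $j$ to every coordinate of $w$, modulo $k$. Each $w^j$ is uniform, and $w^j$ assigns to player $j$ exactly the pairs in $A$. We will make every player's edges in $Q$ resemble $A$.

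For $y\in F_{-W}$, let $F_y\subseteq F$ be the set of extensions of $y$. Let $z^{y,j}$ be a member of $F_y$ nearest to $w^j$ in Hamming distance on $Q$. We claim that for all fixed $y$, $j$ and $v\in W$,
\begin{equation}\label{eq:star}
\Pr\bigl[z^{y,j}\text{ and }w^j\text{ differ in more than $t$ coordinates of }S_v\bigr]\le2^{-D}.
\end{equation}

To see this, condition on the coordinates of $w$ outside $S_v$. Choose $z^0\in F_y$ nearest to $w^j$ on $Q\setminus S_v$, using only these coordinates. The $v$-fiber of $z^0$ lies in $F_y$, because $S_v\subseteq Q$. It has density at least $2^{-2D}$, and $w^j$ is still uniform on $S_v$. Let $z^1$ be the member of this fiber nearest to $w^j$ on $S_v$. By Proposition~\ref{prop:near} and~\eqref{eq:params}, their distance on $S_v$ exceeds $t$ with probability at most $2^{2D}e^{-t^2/M}\le2^{-D}$.

Now compare $z^1$ with $z^{y,j}$. On $Q\setminus S_v$, the string $z^1$ is at least as near to $w^j$, by the choice of $z^0$. On all of $Q$, the string $z^{y,j}$ is at least as near, by its definition. Hence $z^{y,j}$ is at least as near as $z^1$ on $S_v$. This proves~\eqref{eq:star}.

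By Proposition~\ref{prop:bd}, for each $v\in W$ we also have
\begin{equation}\label{eq:center}
\Pr\bigl[|A\cap S_v|>(M-1)/k+t\bigr]\le e^{-2t^2/M}\le2^{-D}.
\end{equation}
Call $y$ \emph{good} if none of the events in~\eqref{eq:star} and~\eqref{eq:center} occurs, for any $j\in[k]$ and $v\in W$. Each $y$ is good with probability at least $1-n(k+1)2^{-D}\ge1/2$. Fix $w$ for which at least half of $F_{-W}$ is good. Let $F'$ be the set of good strings, and put $E'_j(y)=E_j(z^{y,j})$.

Property (P1) holds because $z^{y,j}$ extends $y$, and (P3) holds by assumption. Property (P2) is inherited for the vertices of $V\setminus U$. Let $v\in W$ and $y_1,\dots,y_k\in F'$. Each $E'_j(y_j)$ contains at most $t$ pairs of $S_v\setminus A$. So the union of these sets contains at most $(M-1)/k+t+kt$ pairs of $S_v$. All other edges at $v$ go to vertices of its block outside $U$, of which there are fewer than $h$. By~\eqref{eq:params}, the degree of $v$ is at most $\Delta$.
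\end{proof}

\subsection{Following the Protocol}

We measure the progress of the protocol by the potential
\[
\Phi(U,F)=\df(F)+D\sum_{\text{blocks }B}\min\{|B\setminus U|,\,h\}.
\]

\begin{lemma}\label{lem:step}
Given a position with a $(D+1)$-rich family at an internal node, there is a position with a $(D+1)$-rich family at one of its children whose potential is larger by at most $3$.
\end{lemma}
\begin{proof}
Let the position be $(\nu,U,F,E)$, and let player $j$ speak at $\nu$. Split $F$ according to the bit written on input $E_j(z)$, and keep the larger part. Together with the corresponding child of $\nu$, it gives a position with a $(D+2)$-rich family. By Lemma~\ref{lem:prune}, we can pass to a thick subfamily $H$ with $\df(H)\le\df(F)+2$.

Choose $W\subseteq U$ minimizing $\Phi(U\setminus W,H_{-W})$, and among the minimizers choose one of largest size. Comparing with $W=\emptyset$ shows that the minimum is at most $\Phi(U,F)+2$.

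Consider adding a vertex $v\in U\setminus W$ to $W$. The second term of $\Phi$ grows by at most $D$, so by minimality the deficiency drops by at most $D$. Hence $H_{-W}$ is $D$-rich. Moreover, suppose that the block of $v$ had at least $h$ vertices outside $U\setminus W$. Then the second term would not change and the deficiency would not grow, giving a larger minimizer. Hence $U\setminus W$ satisfies (P3).

Now apply Lemma~\ref{lem:close} to $H$ and $W$. The resulting family contains at least half of $H_{-W}$. It is therefore $(D+1)$-rich, and its potential is at most $\Phi(U,F)+3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Start at the root with $U=V$, $F=[k]^{P(V)}$ and $E_j(z)=\{e:z_e=j\}$. This is a position with potential $0$ and a $0$-rich family. Repeating Lemma~\ref{lem:step}, we reach a position $(\nu,U,F,E)$ at a leaf, where $F$ is $(D+1)$-rich and $\Phi(U,F)\le3C'$.

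We claim that $U=\emptyset$. Otherwise, by (P3) and~\eqref{eq:params}, some block contains more than $(1-\eps)k\Delta$ open vertices. The coloring at $\nu$ gives two of them the same color; let $e\in P(U)$ be this pair. Choose $j$ such that $z_e=j$ for at least a $1/k$ fraction of $z\in F$, and keep only these strings. The remaining family is $(D+1+\log k)$-rich, so it has a thick subfamily by Lemma~\ref{lem:prune}.

Apply Lemma~\ref{lem:close} to this subfamily with $W=U$. The new family consists of the empty string, and it specifies one edge set for each player. This input reaches $\nu$ by (P1), and it is legal by (P2). The edge set of player $j$ equals $E_j(z)$ for some $z$ with $z_e=j$, so it contains $e$. The protocol thus outputs an improper coloring on a legal input, which proves the claim.

Since $U=\emptyset$, we have $\Phi(U,F)\ge Dhm$. Therefore
\[
C+n\lceil\log n\rceil=C'\ge\frac{Dhm}3\ge\frac{\eps^3n\Delta}{2592\,k^4}.
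\]
If $c$ is large enough, $n\lceil\log n\rceil$ is at most half of the right-hand side, and the theorem follows.
\end{proof}

\subsection{Consequences}\label{sec:consequences}

The binary search protocol of~\cite{ACGS23,FM24} shows that $k\Delta+1$ colors are easy. Color the vertices one at a time. Each player sees at most $\Delta$ colors around the current vertex, so the sum of their counts is smaller than the number of colors. The same is then true for one of the two halves of the palette. The players announce their counts for the first half, and recurse on a suitable half until a single free color remains. This costs $O(k\log^2(k\Delta))$ bits per vertex.

\begin{proof}[Proof of Corollary~\ref{cor:two}]
The lower bound is Theorem~\ref{thm:lower} with $k=2$ and $\eps/2$ in place of $\eps$. For the $O(n\Delta)$ upper bound, color greedily, and let each player send a $q$-bit vector of the colors it sees around the current vertex. The case $r\ge2\Delta+1$ was shown above.
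\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stream}]
The $k$ players run the algorithm on the concatenation of their edge sets, and hand over its memory through the blackboard. With $s$ bits of memory this costs at most $kps$ bits, and the last player learns the coloring. Apply Theorem~\ref{thm:lower} with $\eps=1/4$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cluster}]
For each vertex $v$, create a cluster of two linked machines $v_1$ and $v_2$. For $j\in\{1,2\}$, link $u_j$ to $v_j$ whenever $uv\in E_j$. The cluster graph is $E_1\cup E_2$. Player $j$ simulates the machines $v_j$. Only $n$ links join the two sides, so each round costs $O(n\log n)$ bits. After one extra round, the first player knows every color. Apply Corollary~\ref{cor:two}.
\end{proof}

\section{Open Problems}

Lemmas~\ref{lem:prune} and~\ref{lem:close} take a union bound over all vertices. This is why Theorem~\ref{thm:lower} needs $\Delta=\Omega(\log n)$.

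\begin{problem}
Does the deterministic $\Omega(n\Delta)$ bound also hold when $\Delta=o(\log n)$?
\end{problem}

We did not optimize the dependence on $k$. As it stands, Corollary~\ref{cor:stream} shows that $\Delta^{1+\Omega(1)}$ colors are needed by deterministic semi-streaming algorithms with polylogarithmically many passes, when $\Delta=\sqrt n$, say, and edges may be repeated freely.

\begin{problem}
Can such an algorithm find a coloring with $\mathrm{poly}(\Delta)$ colors?
\end{problem}

Finally, Algorithm~\ref{alg:main} is sequential, and we bound its cost only in expectation.

\begin{problem}
How many rounds of adaptivity are needed to find a $(\Delta+1)$-coloring with $O(n)$ independent set queries?
\end{problem}

\begin{thebibliography}{CKLM19}\small

\bibitem[ACGS23]{ACGS23} S.~Assadi, A.~Chakrabarti, P.~Ghosh and M.~Stoeckl. Coloring in graph streams via deterministic and adversarially robust algorithms. \emph{PODS}, 2023.

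\bibitem[ACK19]{ACK19} S.~Assadi, Y.~Chen and S.~Khanna. Sublinear algorithms for $(\Delta+1)$ vertex coloring. \emph{SODA}, 2019.

\bibitem[ACN08]{ACN08} N.~Ailon, M.~Charikar and A.~Newman. Aggregating inconsistent information: ranking and clustering. \emph{Journal of the ACM} 55(5), 2008.

\bibitem[ACS22]{ACS22} S.~Assadi, A.~Chen and G.~Sun. Deterministic graph coloring in the streaming model. \emph{STOC}, 2022.

\bibitem[BLM13]{BLM13} S.~Boucheron, G.~Lugosi and P.~Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem[CCZ26]{CCZ26} S.~Chechik, H.~Chen and T.~Zhang. Faster deterministic streaming vertex coloring. arXiv:2605.07644, 2026.

\bibitem[CKLM19]{CKLM19} A.~Chattopadhyay, M.~Kouck\'y, B.~Loff and S.~Mukhopadhyay. Simulation theorems via pseudo-random properties. \emph{Computational Complexity} 28, 2019.

\bibitem[CMNS25]{CMNS25} Y.-J.~Chang, G.~Mishra, H.~T.~Nguyen and F.~D.~Salim. Round and communication efficient graph coloring. \emph{PODC}, 2025. arXiv:2412.12589.

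\bibitem[EPS15]{EPS15} M.~Elkin, S.~Pettie and H.-H.~Su. $(2\Delta-1)$-edge-coloring is much easier than maximal matching in the distributed setting. \emph{SODA}, 2015.

\bibitem[FHN24]{FHN24} M.~Flin, M.~M.~Halld\'orsson and A.~Nolin. Decentralized distributed graph coloring: cluster graphs. arXiv:2405.07725, 2024.

\bibitem[FM24]{FM24} M.~Flin and P.~Mittal. $(\Delta+1)$ vertex coloring in $O(n)$ communication. \emph{PODC}, 2024. arXiv:2404.19081.

\bibitem[GPW17]{GPW17} M.~G\"o\"os, T.~Pitassi and T.~Watson. Query-to-communication lifting for BPP. \emph{FOCS}, 2017.

\bibitem[HKNT22]{HKNT22} M.~M.~Halld\'orsson, F.~Kuhn, A.~Nolin and T.~Tonoyan. Near-optimal distributed degree+1 coloring. \emph{STOC}, 2022.

\bibitem[KS92]{KS92} B.~Kalyanasundaram and G.~Schnitger. The probabilistic communication complexity of set intersection. \emph{SIAM Journal on Discrete Mathematics} 5(4), 1992.

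\bibitem[LM19]{LM19} B.~Loff and S.~Mukhopadhyay. Lifting theorems for equality. \emph{STACS}, 2019.

\bibitem[MR02]{MR02} M.~Molloy and B.~Reed. \emph{Graph Colouring and the Probabilistic Method}. Springer, 2002.

\bibitem[RM99]{RM99} R.~Raz and P.~McKenzie. Separation of the monotone NC hierarchy. \emph{Combinatorica} 19(3), 1999.

\bibitem[Yao79]{Yao79} A.~C.-C.~Yao. Some complexity questions related to distributive computing. \emph{STOC}, 1979.

\end{thebibliography}

\end{document}
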